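\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\hol}{{\rm hol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}

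\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Holomorphic torsion of Hermitian locally symmetric spaces:\\
a heat equation proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\newpage

\begin{center}
{\bf Introduction}
\end{center}

D. Ray and I. Singer \cite{RS} related the holomorphic torsion of a Riemann
surface to the Selberg zeta function, and D. Fried \cite{Fr} treated complex
hyperbolic manifolds. A. Deitmar \cite{D1} passed to Hermitian locally
symmetric spaces of any rank; a revised account is \cite{D2}. In \cite{D1} the
orbital integrals of the heat kernel come from Harish-Chandra's Fourier
inversion. The zeta functions are continued by a second application of the
trace formula, which needs pseudo-coefficients and the character formula of
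Hecht and Schmid \cite{D3}. The reason given in \cite{D2} for this second step
is that heat kernels cannot always separate the Cartan subgroups. H. Moscovici
and R. Stanton \cite{MS2} use heat kernels and allow homogeneous coefficients,
but they assume a single class of cuspidal maximal parabolics and an Ansatz
which fails for some groups.

Here we prove Deitmar's theorem from the heat equation and classical index
theory. No infinite dimensional representation theory is needed. Neither is the
Plancherel formula, or a general formula for orbital integrals such as that of
\cite{Bi}.

The statement is as follows. Let $X=G/K$ be Hermitian symmetric of the
noncompact type, $\Ga\subset G$ a torsion free uniform lattice,
$X_\Ga=\Ga\bs X$, and $\ph$ a finite dimensional unitary representation of
$\Ga$. Let $H$ run through the conjugacy classes of Cartan subgroups of
splitrank one. Each $H$ has a real root $\alpha$ and a parabolic $MAN$. Write
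$2m_1\geq0$ and $m_2\geq1$ for the multiplicities of the restricted roots
$\alpha/2$ and $\alpha$, and put
$$
\rho_H=(m_1+m_2)\frac{|\alpha|}2,\qquad
d_l(H)=(m_1+m_2-l)\frac{|\alpha|}2\qquad(0\leq l\leq m_1).
$$
For $\Ga$ nice in the sense of \cite{D1}, the zeta functions are
$$
Z_{H,l,\ph}(s)=\exp\Bigl(-\sum_{[\ga]\in\cE_H}
\frac{\chi_1(X_\ga)\,L(\ga,W_l)\,\tr\ph(\ga)}{\det(1-\ga^{-1}|\fn)}\,
\frac{e^{-s\ell_\ga}}{\mu_\ga}\Bigr).
$$
The sum is over the nontrivial classes of $\Ga$ which are $G$-conjugate into
$H$. The closed geodesics of the class $[\ga]$ have length $\ell_\ga$ and
multiplicity $\mu_\ga$, and they fill a manifold $X_\ga$. Further
$\chi_1=-\sum_pp(-1)^p\dim H^p$, and $L(\ga,W_l)$ is the monodromy factor
(Section \ref{nice}). Theorem \ref{main} says that these functions are
meromorphic on $\CC$, and that as $s\to0$
$$
Z_\ph(s):=\prod_{H,l}Z_{H,l,\ph}\bigl(s+\rho_H+d_l(H)\bigr)^{(-1)^l}
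\ \sim\ c(X_\Ga,\ph)\,s^{n_0}\,
\frac{T_\hol(X_\Ga,\ph)}{T^{(2)}_\hol(X_\Ga)^{\dim\ph}},
$$
with $n_0$ given by Hodge numbers and with an explicit constant
$c(X_\Ga,\ph)>0$. The proof needs neither that $\Ga$ be nice nor that $X$ be
irreducible.

The statement printed in \cite{D1} requires four corrections.
\begin{itemize}
\item[-] The shifts $b_0(H)$ and $d_l(H)$ printed there must be replaced by the
$\rho_H$ and $d_l(H)$ above. For complex hyperbolic $n$-space the printed $b_0$
and $d_0$ are $(2n-1)|\alpha|/2$, while both have to be $n|\alpha|/2$, the
square root of the bottom of the spectrum.
\item[-] The sign of $n_0$ must be reversed, as Riemann surfaces show.
\item[-] The case $m_1>0$, $m_2>1$, which occurs for $Sp(2n,\RR)$ with
$n\geq3$, is missing from the case distinction in \cite{D1}. Our definitions
include it.
\item[-] The rationality of $c(X_\Ga,\ph)$ depends on the scale of the metric.
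It holds if the $|\alpha|$ are rational. For the Killing metric the square of
the constant is rational, but a Riemann surface has $c(X_\Ga,1)=1/\sqrt2$.
\end{itemize}
We do not reprove the separate theorem of \cite{D1} which expresses the whole
divisor by $\fn$-cohomology. The orders which enter $c(X_\Ga,\ph)$ are given
instead by kernels of Laplace operators.

The proof has three steps.
\begin{enumerate}
\item Integration over $N$ turns the heat kernel of $X$ into that of a Levi
subgroup. If the coefficients form a Clifford module for $M$, each orbital
integral is therefore a Gaussian times a local index.
\item By the Thom isomorphism every such Clifford module lifts to a virtual
$K$-module which vanishes in all other directions. So heat kernels do separate
the Cartan subgroups in the Hermitian case, and each zeta function is a
determinant divided by an $L^2$-determinant.
\item The $L^2$-determinant is never computed. It cancels when $\ph$ is compared
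with its twist by a representation of $G$. What remains is a recursion in $s$,
which continues the zeta function strip by strip.
\end{enumerate}

Step 1 combines Harish-Chandra's descent with the argument of McKean and Singer.
Lifts to $K$ are used in rank one in \cite{MV}, \cite{BO} and in fundamental
rank one in \cite{Sh1}, and the Ansatz of \cite{MS2} is related. The trace
formula for nonunitary twists is due to W. M\"uller \cite{Mu}. It is well known
that twisting by a representation of $G$ produces shifted zeta functions (see
\cite{Sh2}), and the cancellation of the identity term goes back to \cite{RS}.
D. Vogan and N. Wallach \cite{VW} continue intertwining operators by a
recursion of similar origin. The cancellation in Proposition \ref{detformula}
is that of \cite{MS1} and \cite{D1}. The decomposition of $\fp_+$ in Section
\ref{casimir} is due to Kor\'anyi and Wolf, and Lemma \ref{level} replaces an
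application of Kostant's theorem in \cite{D1} and \cite{MS2}. To my knowledge
the construction of the lift in step 2 and the use of the recursion in step 3
are new.

\bigskip

{\bf Notation}

The group $G$ is the identity component of the isometry group of $X$, so it is
adjoint. German letters denote complexified Lie algebras, and a subscript zero
marks the real ones. A positive multiple $\langle\,,\rangle$ of the Killing form
defines the metric and the Casimir operator $C$. The complex structure on
$\fp_0$ is $J=\ad z$ with $z$ central in $\fk_0$, and
$\fg=\fp_-\oplus\fk\oplus\fp_+$ is the decomposition by the eigenvalues $-i,0,i$
of $\ad z$. Centralizers are written $G_u$, $K_u$, $\Ga_\ga$.

All modules are finite dimensional. Additive constructions are extended to
virtual modules. A graded module $W$ counts as $W^+-W^-$ and has the supertrace
$\str$.

\section{Torsion and determinants}

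For a unitary $K$-module $E$ let $\Delta_E=-C$ act on the sections of
$G\times_KE$. This is the connection Laplacian plus a parallel endomorphism. We
use two standard facts about such operators in bounded geometry (cf.\
\cite{CGT}). Bounded solutions of the heat equation are determined by their
initial values. The heat kernel $k_t(x,y)$, and each of its derivatives, is
bounded by $at^{-a}e^{at-d(x,y)^2/(at)}$ for some $a>0$.

Let $\ph$ be a representation of $\Ga$, {\it not necessarily unitary}, and let
$\Delta_{E,\ph}$ be $\Delta_E\otimes1$ acting on $\Ga$-invariant $V_\ph$-valued
sections. Its heat kernel on $X_\Ga$ is
$\sum_\ga k_t(x,\ga y)\ga\otimes\ph(\ga)$; see \cite{Mu}. Put
$\tr_\Ga e^{-t\Delta_E}=\int_{X_\Ga}\tr k_t(x,x)\,dx$. Sorting $\Ga$ into
conjugacy classes gives
\begin{gather}
h_{E,\ph}(t):=\tr e^{-t\Delta_{E,\ph}}-\dim\ph\,\tr_\Ga e^{-t\Delta_E}
=\sum_{[\ga]\neq1}\tr\ph(\ga)\,I_\ga(t,E),\label{trace}\\
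I_\ga(t,E)=\int_{\Ga_\ga\bs X}\tr\bigl(k_t(x,\ga x)\ga\bigr)\,dx.\notag
\end{gather}
The number of orbit points and $\|\ph(\ga)\|$ grow at most exponentially with
the distance, and $d(x,\ga x)$ is bounded below for $\ga\neq1$. So the series
(\ref{trace}), taken with absolute values, is at most $ae^{at-1/(at)}$ for some
$a>0$. For $\re\la\gg0$ we may thus define the {\bf relative determinant}
$$
\cD_{E,\ph}(\la)=\exp\Bigl(-\int_0^\infty h_{E,\ph}(t)\,e^{-\la t}\,
\frac{dt}t\Bigr).
$$

\begin{lemma}\label{equalrank}
If $\dim\ph=\dim\psi$, then $\cD_{E,\ph}/\cD_{E,\psi}$ extends meromorphically
to $\CC$.
\end{lemma}

\prf
The $\Ga$-traces cancel. For $p>\dim X$, applying $(-d/d\la)^p$ to the logarithm
of the quotient therefore gives
$$
-(p-1)!\,\bigl(\tr(\Delta_{E,\ph}+\la)^{-p}-\tr(\Delta_{E,\psi}+\la)^{-p}\bigr).
$$
By ellipticity both operators are of trace class. By Lidskii's theorem each
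trace is an absolutely convergent sum $\sum_j(\la_j+\la)^{-p}$ over the
eigenvalues. Hence $\cD_{E,\ph}/\cD_{E,\psi}$ is a quotient of two Weierstrass
products times the exponential of a polynomial.
\eop

Now let $\ph$ be unitary. For $E=\wedge^q\fp_+$, Kuga's lemma says that
$\Delta_{q,\ph}:=\Delta_{E,\ph}$ is the Hodge Laplacian on $(0,q)$-forms with
values in $X\times_\Ga V_\ph$. Let $h_{0,q,\ph}$ be the dimension of its kernel.
Put $\det'\Delta_{q,\ph}=e^{-\zeta_q'(0)}$, where $\Gamma(s)\zeta_q(s)$ is the
Mellin transform of $\tr e^{-t\Delta_{q,\ph}}-h_{0,q,\ph}$. The
{\bf holomorphic torsion}, normalized as in \cite{D1}, is
$$
T_\hol(X_\Ga,\ph)=\prod_q({\det}'\Delta_{q,\ph})^{q(-1)^{q+1}}.
$$
The same formulas with $\tr_\Ga$ and the $\Ga$-dimension $h^{(2)}_{0,q}$ of the
$L^2$-kernel define $T^{(2)}_\hol(X_\Ga)$. They make sense by a theorem of
Gromov \cite[1.4.A]{Gr}: since the K\"ahler form of $X$ has a bounded primitive,
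the nonzero $L^2$-spectrum of the Hodge Laplacian is bounded away from zero. Put
$$
\Lambda'=\sum_qq(-1)^{q+1}\wedge^q\fp_+,\qquad
n_0=\sum_qq(-1)^{q+1}\bigl(h_{0,q,\ph}-\dim\ph\ h^{(2)}_{0,q}\bigr).
$$

\begin{lemma}\label{limit}
The function $\cD_{\Lambda',\ph}$ is holomorphic for $\re\la>0$, and
$$
\lim_{\la\downarrow0}\la^{-n_0}\cD_{\Lambda',\ph}(\la)
=T_\hol(X_\Ga,\ph)\big/T^{(2)}_\hol(X_\Ga)^{\dim\ph}.
$$
\end{lemma}

\prf
The function $g=h_{\Lambda',\ph}-n_0$ is bounded and decays exponentially, which
gives the first claim. The right hand side is $e^{-\zeta'(0)}$, where
$\Gamma(s)\zeta(s)$ is the Mellin transform of $g$. Differentiate at $s=0$ the
identity
$$
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h_{\Lambda',\ph}(t)e^{-\la t}dt
=n_0\la^{-s}+\zeta(s)
+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}g(t)(e^{-\la t}-1)\,dt.
$$
The result is $-\log\cD_{\Lambda',\ph}(\la)=-n_0\log\la+\zeta'(0)+O(\la)$.
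\eop

\section{The heat trace}

\subsection{Descent to a Levi subgroup}

Each $\ga\neq1$ in $\Ga$ is conjugate in $G$ to an element $e^{\ell_\ga u}b$,
where $\ell_\ga>0$, $u\in\fp_0$ is a unit vector and $b\in K_u$. The pair
$(u,b)$ is unique up to $K$-conjugacy. While we consider a single $\ga$ we
conjugate $\Ga$ so that $\ga=e^{\ell_\ga u}b$. Then $\Ga_\ga\subset G_u$, by
uniqueness of the Jordan decomposition.

Let $\fn$ be the sum of the eigenspaces of $\ad u$ with positive eigenvalue, and
$N=\exp\fn_0$. The character $\delta(g)=|\det(g|\fn)|^{1/2}$ of $G_u$ is also a
function on $X_u=G_u/K_u\subset X$. Let $\varrho\in\fg_u$ be dual to its
differential. Write $C_u$ for the Casimir operator of $G_u$, and $k^u_t$ for the
kernel of $e^{tC_u}$ on $G_u\times_{K_u}E$.

\begin{lemma}\label{descent}
We have
$$
I_\ga(t,E)=\frac{e^{-t|\varrho|^2}}{\delta(\ga)\det(1-\ga^{-1}|\fn)}
\int_{\Ga_\ga\bs X_u}\tr\bigl(k^u_t(y,\ga y)\ga\bigr)\,dy.
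$$
In particular, $I_\ga(t,E)$ depends only on the restriction of $E$ to $K_u$.
\end{lemma}

\prf
The map $(n,y)\mapsto ny$ identifies $N\times X_u$ with $X$, and
$dx=\delta(y)^{-2}dn\,dy$ for a suitable Haar measure $dn$. Take a basis $(x_j)$
of $\fn$ and the dual basis $(y_j)$ of the opposite nilradical. Then
$\sum[x_j,y_j]=2\varrho$, so $C=C_u-2\varrho+2\sum x_jy_j$. Applied to a left
$N$-invariant function on $G$, the last sum gives zero along $G_u$. So on
$N$-invariant sections, viewed as sections over $X_u$,
$$
C=C_u-2\varrho=\delta\,(C_u-|\varrho|^2)\,\delta^{-1}.
$$
Let $f$ be such a section, smooth and with compact support in $X_u$. Then
$e^{tC}f$ and $e^{-t|\varrho|^2}\delta e^{tC_u}\delta^{-1}f$ solve the same
initial value problem, and they are bounded on finite time intervals. So they
agree, which means that
$$
\int_Nk_t(y,ny')\,n\,dn=e^{-t|\varrho|^2}\delta(y)\delta(y')\,k^u_t(y,y')
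\qquad(y,y'\in X_u).
$$
If $\mathcal F$ is a fundamental domain for $\Ga_\ga$ in $X_u$, then
$N\mathcal F$ is one in $X$. At $x=ny$ the integrand of $I_\ga$ equals
$\tr(k_t(y,n'\ga y)n'\ga)$, where $n'=n^{-1}\ga n\ga^{-1}$. Since $\ga$ expands
$\fn$, the map $n\mapsto n'$ is a diffeomorphism of $N$ with constant Jacobian
$|\det(1-\ga|\fn)|=\delta(\ga)^2\det(1-\ga^{-1}|\fn)$. Now use the last display
with $y'=\ga y$.
\eop

\subsection{Dirac operators}

Fix a maximal torus $T$ of $K$; it is a Cartan subgroup of $G$. For a root
$\beta$ of $T$ in $\fp_+$ choose a unit vector
$u\in\fp_0\cap(\fg_\beta+\fg_{-\beta})$. Put $A=\exp\RR u$ and
$B=\ker e^\beta\subset T$. Up to conjugacy the groups $H=AB$ are exactly the
Cartan subgroups of splitrank one, and the real root $\alpha$ is the Cayley
transform of $\beta$ (see \cite[VI.7]{Kn}). So $|\alpha|=|\beta|$. Write
$G_u=A\times M$ and $K_M=K_u$. Then $X_u=\RR\times X_M$ with $X_M=M/K_M$, and
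$$
\fp_{M,0}=\{x\in\fp_0:\ [x,u]=0,\ x\perp u\}.
$$

The group $B$ is connected, because $\beta$ is primitive in the root lattice.
The group $K_M$ fixes $u$ and $Ju$, hence also the algebra
$\fs=\fg_\beta+\CC\beta^\vee+\fg_{-\beta}$ which they generate. So an element of
$K_M$ which centralizes $B$ centralizes $T$, and therefore lies in $B$. In
particular $B$ is a maximal torus of $K_M$. As $-u\in Tu$, it follows that two
groups $H$ are conjugate if and only if their vectors $u$ lie in the same
$K$-orbit. We fix one $H$ in each class. The $B$-fixed vectors in $\fp$ are
spanned by $u$ and $Ju$, so there are none in $\fp_M$. Hence $\dim X_M$ is even,
and $\varrho=\rho_Hu$ with $\rho_H=\frac12\tr(\ad u|\fn)$.

A {\bf Clifford module} for $H$ is a $\mathbf Z/2$-graded unitary $K_M$-module
$W$ together with an equivariant linear map $c$ from $\fp_{M,0}$ to the odd
skew-adjoint endomorphisms of $W$, such that $c(x)^2=-|x|^2$. It defines a Dirac
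operator $D$ on $X_M$. As a $\fk_M$-module $W=S\otimes F$, where $S$ is the spin
module of $\fp_M$ and $F$ is graded. Write $\rho_G,\rho_M$ for half sums of
positive roots. Parthasarathy's formula \cite[(A13)]{AS} states that
$D^2=-C_M+|\mu|^2-|\rho_M|^2$ on the part where $F$ has infinitesimal character
$\mu$. Since $|\rho_G|^2=|\rho_M|^2+\rho_H^2$, this reads
\begin{equation}\label{parth}
-C_M+\rho_H^2=D^2+\kappa,\qquad\kappa=|\rho_G|^2-|\mu|^2.
\end{equation}
The eigenspaces $W^\kappa$ of the invariant endomorphism $-C_M+\rho_H^2-D^2$ are
again Clifford modules, and $W=\bigoplus_\kappa W^\kappa$. We say that
$W^\kappa$ has {\bf level} $\kappa$.

Let $\ga=e^{\ell_\ga u}b$ with $b\in K_M$, and let $Y\subset X_M$ be the fixed
set of $b$. The axes of $\ga$ fill $\RR\times Y$, and
$X_\ga=\Ga_\ga\bs(\RR\times Y)$ is compact \cite{DKV}. Let $e(Y)$ be the
Gauss--Bonnet density of $Y$, which is $1$ for a point, and put
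$$
\chi(\ga)=\frac1{\ell_\ga}\int_{X_\ga}dr\,e(Y).
$$
Let $\cE_H$ be the set of nontrivial classes which are $G$-conjugate into $H$.
For these we take $b\in B$. Let $\cW_\ga$ be the Weyl group of $(\fm_b,\fb)$,
and define the {\bf monodromy factor}
\begin{equation}\label{monodromy}
L(\ga,W)=\lim_{\xi\to0}\ \frac1{|\cW_\ga|}\sum_{w\in\cW_\ga}
\frac{\str(be^{w\xi}|W)}{\det(1-be^{w\xi}|\fp_M)},
\qquad\xi\in\fb_0\text{ generic}.
\end{equation}
The next proof shows that the limit exists.

\begin{lemma}\label{index}
Let $\ga=e^{\ell_\ga u}b$ with $b\in K_M$. For every $t>0$ the integral
$$
\int_{\Ga_\ga\bs(\RR\times X_M)}\str\bigl(e^{-tD^2}(x,bx)\,b\bigr)\,dr\,dx
$$
equals $\ell_\ga\chi(\ga)L(\ga,W)$ if $b\in B$, and it vanishes if
$[\ga]\notin\cE_H$.
\end{lemma}

\prf
Write $\Str Q$ for the same integral with any $M$-invariant kernel $Q$ of
Gaussian decay. It converges absolutely, because $X_\ga$ is compact and
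nonpositive curvature gives $d(x,bx)\geq\epsilon\,d(x,Y)$ for some $\epsilon>0$.
If $Q$ is odd, then
$$
\str\bigl(Q(x,x')Q(x',bx)b\bigr)=-\str\bigl(Q(x',bx)Q(bx,bx')b\bigr).
$$
So the integrand of $\Str Q^2$ on $\Ga_\ga\bs(\RR\times X_M\times X_M)$ changes
sign under $(x,x')\mapsto(x',bx)$, and $\Str Q^2=0$. Taking $Q=De^{-tD^2/2}$ we
see that $\Str e^{-tD^2}$ does not depend on $t$. It is therefore the constant
term of its expansion as $t\to0$. This expansion is local along $Y$ and runs in
the powers $t^{j-\dim Y/2}$ with integers $j\geq0$; see \cite[\S1.8]{Gi}.

If $b$ reverses the orientation of $X_M$, then $b\notin B$ and $\dim Y$ is odd,
so there is no constant term. Otherwise the local equivariant index theorem
\cite[6.11, 6.16]{BGV} applies. Along $Y$ all our bundles are associated to one
principal bundle, whose curvature $R$ has values in $\fk'=\fk_M\cap\fm_b$. In
this situation the theorem says that the constant term is
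$\int_{X_\ga}dr\,P(R)$, for an invariant analytic function $P$ near $0\in\fk'$
which satisfies
$$
P(\xi)\,\det(1-be^\xi|\fp_M)=\Pf(\xi)\,\str(be^\xi|W).
$$
Here $\Pf$ is the Pfaffian on the tangent space of $Y$, normalized by
$\Pf(R)=e(Y)$.

The top degree part of $P(R)$ is an invariant form. So we can compute it on a
compact dual $U/K'$ of $Y$, where $U$ and $K'$ are connected and have
complexified Lie algebras $\fm_b$ and $\fk'$. This only changes the sign of $R$.
Bott's residue formula \cite[\S\S7.2, 7.3]{BGV} gives
$$
\int_{U/K'}P(R)=\lim_{\xi\to0}\sum_{gK'}(P/\Pf)(\Ad(g)^{-1}\xi),
$$
the sum being over the zeros of the vector field of a generic $\xi$ in the Lie
algebra of $U$. The rank of $U$ is $\dim\fb$, since the centralizer
$\fg_\ga=\CC u\oplus\fm_b$ of a semisimple element has full rank. If
$[\ga]\notin\cE_H$, then $b$ centralizes no maximal torus of $K_M$. So $K'$ has
smaller rank than $U$, there are no zeros, and the top degree part of $P(R)$
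vanishes. If $b\in B$, the zeros form one orbit of $\cW_\ga$. Dividing by the
same formula for $\Pf$, we find that the top degree part of $P(R)$ is
$L(\ga,W)\,e(Y)$.
\eop

\subsection{Lifting to $K$}

A {\bf lift} of a Clifford module $W$ for $H$ is a virtual $K$-module $E$ with
$E|_{K_M}=W^+-W^-$, and with $E|_{K_v}=0$ for every unit vector $v\in\fp_0$
outside $Ku$.

\begin{lemma}\label{lift}
{\rm(a)} Every Clifford module has a lift.

{\rm(b)} If the character of a virtual $K$-module vanishes on $B$ for every $H$,
then it vanishes on $K_v$ for every unit vector $v\in\fp_0$.
\end{lemma}

\prf
(a) Let $\Sigma$ be the unit sphere of $\fp_0$. A vector $x\in\fp_0$ is
orthogonal to $[\fk_0,u]$ if and only if $[x,u]=0$. So the orbit
$Ku\subset\Sigma$ has a tubular neighbourhood $K\times_{K_M}\fp_{M,0}$. On it the
bundle map $c(x):W^+\to W^-$ is invertible outside the orbit. It thus defines a
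class in the equivariant K-group ${\rm K}_K(\Sigma)$ whose fibre is $W^+-W^-$ at
$u$, and $0\in R(K_v)$ at each $v\notin Ku$. The unit ball and its boundary give
the exact sequence
$$
R(K)\longrightarrow{\rm K}_K(\Sigma)\longrightarrow{\rm K}^1_K(\fp_0),
$$
where the last group has compact supports. The Thom isomorphism \cite{At},
\cite{Se} states that ${\rm K}^*_K(V)\cong{\rm K}^*_K({\rm point})$ for every
complex $K$-module $V$. Now $\fp_0$ is a complex $K$-module by means of $J$, and
${\rm K}^1_K({\rm point})=0$. So our class comes from some $E\in R(K)$.

(b) If $k\in K_v$, then $k$ has the eigenvalue $1$ on $\fp_+$. So $k$ is
conjugate to an element of $T$ in the kernel of some $e^\beta$, and hence to an
element of one of the groups $B$.
\eop

\section{Zeta functions of Selberg type}

For a Clifford module $W$ for $H$ and any representation $\ph$ of $\Ga$ put
$$
Z_{W,\ph}(s)=\exp\Bigl(-\sum_{[\ga]\in\cE_H}
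\frac{\chi(\ga)\,L(\ga,W)\,\tr\ph(\ga)}{\det(1-\ga^{-1}|\fn)}\,
e^{-s\ell_\ga}\Bigr).
$$
This turns direct sums into products, and it depends on $W$ only through the
function $\str(\cdot|W)$ on $B$.

\begin{proposition}\label{zetadet}
The series converges absolutely for $\re s\gg0$. If $W$ has level $\kappa$ and
$E$ is a lift of $W$, then for $\la\gg0$
$$
\cD_{E,\ph}(\la)=Z_{W,\ph}\bigl(\rho_H+\sqrt{\la+\kappa}\bigr).
$$
\end{proposition}

\prf
Splitting $W$, we may assume throughout that it has a level. By Lemma
\ref{descent}, only the classes with direction in $Ku$ contribute to
(\ref{trace}). For these we have $C_u=\partial_r^2+C_M$ and
$\delta(\ga)=e^{\rho_H\ell_\ga}$. So Lemma \ref{descent}, formula (\ref{parth})
and Lemma \ref{index} give
$$
h_{E,\ph}(t)=\sum_{[\ga]\in\cE_H}
\frac{\chi(\ga)\,L(\ga,W)\,\tr\ph(\ga)}{\det(1-\ga^{-1}|\fn)}\,
e^{-\rho_H\ell_\ga}\,
\frac{\ell_\ga\,e^{-\ell_\ga^2/4t-\kappa t}}{\sqrt{4\pi t}}.
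$$
Now use
$\int_0^\infty\ell\,(4\pi t)^{-1/2}e^{-\ell^2/4t-s^2t}\,dt/t=e^{-s\ell}$ with
$s=\sqrt{\la+\kappa}$. The bound stated after (\ref{trace}) allows us to
integrate term by term, and it yields the absolute convergence.
\eop

\begin{theorem}\label{continuation}
For every Clifford module $W$ and every unitary $\ph$, the function $Z_{W,\ph}$
extends meromorphically to $\CC$.
\end{theorem}

\prf
Consider the $G$-module $V=\wedge^{\dim\fn}\fg$. The representations
$\ph\otimes V$ and $\ph^{\oplus\dim V}$ of $\Ga$ have the same dimension. Apply
Proposition \ref{zetadet} and Lemma \ref{equalrank} to each $W^\kappa$, with
$\la=(s-\rho_H)^2-\kappa$. It follows that
$$
Q_W(s)=Z_{W,\ph\otimes V}(s)\big/Z_{W,\ph}(s)^{\dim V}
$$
is meromorphic on $\CC$.

If $U$ is any $M$-module, then $\tr(be^\xi|U)$ is $\cW_\ga$-invariant in $\xi$,
so that
\begin{equation}\label{twist}
L(\ga,W\otimes U)=\tr(b|U)\,L(\ga,W).
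\end{equation}
Let $V_j\subset V$ be the eigenspace of $u$ for the eigenvalue $j\in\RR$. It is
an $M$-module, and $\tr(\ga|V)=\sum_je^{j\ell_\ga}\tr(b|V_j)$. Hence
$$
Z_{W,\ph\otimes V}(s)=\prod_jZ_{W\otimes V_j,\ph}(s-j).
$$
The largest eigenvalue is $j_0=2\rho_H$. Its eigenspace is the line
$\wedge^{\dim\fn}\fn$, on which the torus $B$ acts trivially. Solving for this
factor we get the recursion
\begin{equation}\label{recursion}
Z_{W,\ph}(s)=\frac{Q_W(s+j_0)\ Z_{W,\ph}(s+j_0)^{\dim V}}
{\prod_{j<j_0}Z_{W\otimes V_j,\ph}(s+j_0-j)}.
\end{equation}
Every shift on the right is at least $\epsilon=\min_{j<j_0}(j_0-j)$, and
$0<\epsilon\leq j_0$.

Now fix $W$ and let $U$ run through all $M$-modules. By (\ref{twist}) the series
for all the $Z_{W\otimes U,\ph}$ converge in one common half plane. If all these
functions are meromorphic for $\re s>\sigma$, then (\ref{recursion}), applied to
$W\otimes U$, shows that they are all meromorphic for $\re s>\sigma-\epsilon$.
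The theorem follows by induction.
\eop

\section{The zeta function of the holomorphic torsion}

\subsection{Casimir eigenvalues}\label{casimir}

Fix $H$. The space $\fp_+$ is killed by $\ad\fg_\beta$ and by
$(\ad\fg_{-\beta})^3$. So it consists of highest weight vectors for
$\fs\cong\mathfrak{sl}_2$, and as a $K_M$-module
$$
\fp_+=\fp_+^0\oplus\fp_+^1\oplus\fp_+^2,
$$
where $\beta^\vee$ acts on $\fp^j_+$ by $j$. Put $m_j=\dim\fp_+^j$. Let $\fp^j_-$
be the complex conjugate of $\fp^j_+$, and let $\fp'$ be the orthocomplement of
$\fg_\beta$ in $\fp^2_+$.

On the standard module of $\fs$ the element $u$ has the eigenvalues
$\pm|\beta|/2$. So $(\ad u)^2$ is $0$ on $\fp^0_\pm$ and $|\beta|^2/4$ on
$\fp^1_\pm$. The space $\fp^2_+$ generates an $\fs$-module $\fp^2_+\otimes\fs$,
in which $\fp^2_+\oplus\fp^2_-=\fp^2_+\otimes(\CC u\oplus\CC Ju)$. There
$(\ad u)^2$ has the eigenvalues $0$ and $|\beta|^2$, and both eigenspaces are
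isomorphic to $\fp^2_+$. Consequently the restricted roots $\alpha/2$ and
$\alpha$ have multiplicities $2m_1$ and $m_2$, and
\begin{equation}\label{pM}
\rho_H=(m_1+m_2)|\beta|/2,\qquad
\fp_M\cong\fp^0_+\oplus\fp^0_-\oplus\fp'.
\end{equation}
Moreover the $\fp_+$-component $x_+$ of any $x\in\fp_{M,0}$ lies in
$\fp^0_+\oplus\fp'$. For $0\leq l\leq m_1$ we thus get a Clifford module
$$
W_l=\wedge^*(\fp^0_+\oplus\fp')\otimes\wedge^l\fp^1_+,\qquad
c(x)=\sqrt2\,\bigl((x_+\wedge)-(x_+\wedge)^*\bigr)\otimes1,
$$
graded by the parity in the first factor. For $b\in B$ we have
\begin{equation}\label{sum}
\sum_l(-1)^l\str(b|W_l)=\det(1-b\,|\,\fp_+/\fg_\beta).
\end{equation}
We define
$$
Z_{H,l,\ph}=Z_{W_l,\ph},\qquad d_l=d_l(H)=(m_1+m_2-l)|\beta|/2>0.
$$

\begin{lemma}\label{level}
If $\kappa\neq d_l^2$, then $\str(\cdot|W_l^\kappa)$ vanishes on $B$.
\end{lemma}

\prf
For a self-dual $\fb$-module $V$ put $\Pi(V)=\prod(e^{\nu/2}-e^{-\nu/2})$, where
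we take one $\nu$ from each pair of opposite nonzero weights. This is defined up
to sign, and $\str S=\pm\Pi(\fp_M)$. Write $W_l=S\otimes F$. Then
$$
\cN_l=\Pi(\fk_M)\,\str W_l\big/\Pi(\fp_M)
$$
is, up to sign, the Weyl numerator of $F$. It is a finite sum of exponentials
$e^\mu$. By Weyl's character formula, $W_l^\kappa$ accounts exactly for the
terms with $|\mu|^2=|\rho_G|^2-\kappa$. So we have to show that
$|\mu|^2=|\rho_G|^2-d_l^2$ for every exponent $\mu$ of $\cN_l$.

The map $\ad u$ induces an isomorphism $\fk/\fk_M\cong\fp/(\fp_M+\CC u)$. Hence
$\Pi(\fp)\Pi(\fk_M)=\pm\Pi(\fk)\Pi(\fp_M)$. Order the roots of $T$ so that those
in $\fp_+$ are positive. Write $\rho_G=\rho_K+\rho_n$, where the noncompact part
$\rho_n$ is invariant under the Weyl group $\cW_K$ of $K$. The right hand side
of (\ref{sum}) is $\pm e^{\rho_n}\Pi(\fp)$. No compact root vanishes on $\fb$,
so the denominator formula for $K$ gives
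\begin{equation}\label{denominator}
\sum_l(-1)^l\cN_l=\pm e^{\rho_n}\Pi(\fk)
=\pm\sum_{w\in\cW_K}\sgn(w)\,e^{w\rho_G}|_\fb.
\end{equation}
The element $\eta=-2iz-\beta^\vee$ lies in $\fb$, is central in $\fk_M$, and acts
on $\fp^j_+$ by $2-j$. By (\ref{pM}), the function $\cN_l$ is the product of
$\det(\cdot|\fp^0_+)^{1/2}\tr(\cdot|\wedge^l\fp^1_+)$ and a sum of exponentials
whose exponents vanish on $\eta$. So each exponent $\mu$ of $\cN_l$ satisfies
$\mu(\eta)=m_0+l$. In particular different $l$ cannot cancel in
(\ref{denominator}), and $\mu=w\rho_G|_\fb$ for some $w$. Then
$$
m_0+l=w\rho_G(\eta)=m_0+m_1+m_2-2\langle w\rho_G,\beta\rangle/|\beta|^2,
$$
which says that $\langle w\rho_G,\beta\rangle/|\beta|=d_l$. As $\fb=\ker\beta$,
we conclude that $|\mu|^2=|\rho_G|^2-d_l^2$.
\eop

\subsection{Nice lattices}\label{nice}

This section only serves to identify the $Z_{H,l,\ph}$ with the functions of
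\cite{D1}. Assume that $X$ is irreducible and that $\Ga$ is {\bf nice}, i.e.\ no
$\Ad\ga$ has a root of unity other than $1$ as an eigenvalue.

An element $\neq1$ of $\Ga$ then has the same centralizer in $\fg$ as its
positive powers, and hence the same axes. The stabilizer in $\Ga$ of an axis of
$\ga$ is infinite cyclic, with a generator $\ga_0$ such that
$\ga=\ga_0^{\mu_\ga}$. Since $\ga_0$ translates every axis of $\ga$, it does not
depend on the axis, and it is the primitive element underlying $\ga$. So a circle
of length $\ell_\ga/\mu_\ga$ acts freely on $X_\ga=X_{\ga_0}$, with the closed
connection form $dr$. By the Leray--Hirsch theorem $\chi_1(X_\ga)$ is the Euler
number of the quotient. The Gauss--Bonnet theorem now gives
$$
\chi(\ga)=\chi_1(X_\ga)/\mu_\ga,
$$
so that $Z_{H,l,\ph}$ has the form stated in the introduction. By (\ref{pM}), the
function averaged in (\ref{monodromy}) is
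$$
f_l(b)=\tr(b|\wedge^l\fp^1_+)\big/\det(1-b^{-1}|\fp^0_+).
$$

Suppose that $m_1=0$; this is the case $c(H)=1$ of \cite{D1}. Every compact root
$\nu$ is then orthogonal to $\beta$, since otherwise $\beta+\nu$ or $\beta-\nu$
would occur in $\fp^1_+$. As $\fp_+$ is irreducible, $\fp_+=\fp^2_+$ and $f_0=1$.
Expanding $\det(1-\ga^{-1}|\fn)^{-1}$ in symmetric powers turns $Z_{H,0,\ph}$ into
the Euler product of \cite{D1}.

Suppose that $m_1>0$ and $m_2=1$; this is the case treated there as $c(H)=2$.
Then $\fp^0_+=\fp_{M,+}$, and $\fp^1_+$ is the half of the $\alpha/2$-root space
which has to be taken for the module $\fn_-$ of \cite{D1}. The monodromy factor
is defined there as $\omega(\Pi f_l)(b)/\omega(\Pi)(b)$, where $\Pi=\Pi(\fm)$ and
$\omega$ is the product of the derivatives along the positive coroots of
$\fm_b$. Near $b$, both $\omega$ and $\Pi$ are skew under $\cW_\ga$. So $f_l$ may
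be replaced by its $\cW_\ga$-average, which is regular at $b$. Since $\Pi$
vanishes at $b$ to the order $\deg\omega$, the quotient is the value of this
average at $b$, namely $L(\ga,W_l)$.

\subsection{The special value}

We return to general $X$ and $\Ga$, and we let $\ph$ be unitary.

\begin{proposition}\label{detformula}
For $\la>0$ we have
$$
\cD_{\Lambda',\ph}(\la)=\prod_H\prod_{l=0}^{m_1}
Z_{H,l,\ph}\Bigl(\rho_H+\sqrt{\la+d_l(H)^2}\Bigr)^{(-1)^l}.
$$
\end{proposition}

\prf
The character of $\Lambda'$ at $k$ is the derivative of $\det(1+xk|\fp_+)$ at
$x=-1$. For $k\in B$ this is the right hand side of (\ref{sum}), because $k$ acts
trivially on $\fg_\beta$. Choose lifts $E^\kappa_{H,l}$ of the nonzero modules
$W_l^\kappa$. Then the character of
$$
E=\Lambda'-\sum_{H,l,\kappa}(-1)^lE^\kappa_{H,l}
$$
vanishes on every $B$. Lemma \ref{lift}(b) and Lemma \ref{descent} give
$h_{E,\ph}=0$. Now apply Proposition \ref{zetadet} to each $E^\kappa_{H,l}$. By
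Lemma \ref{level}, the zeta function of $W_l^\kappa$ is $Z_{H,l,\ph}$ for
$\kappa=d_l^2$ and is $1$ otherwise. This proves the formula for $\la\gg0$. It
extends to $\re\la>0$ by Lemma \ref{limit} and Theorem \ref{continuation}.
\eop

Let $n_{H,l}$ be the order of $Z_{H,l,\ph}$ at $\rho_H+d_l(H)$, and put
$$
c(X_\Ga,\ph)=\prod_{H,l}\bigl(2d_l(H)\bigr)^{(-1)^ln_{H,l}}.
$$
Each $2d_l(H)$ is a positive integer times $|\alpha|$, which gives the
rationality statements of the introduction.

\begin{theorem}\label{main}
The functions $Z_{H,l,\ph}$ are meromorphic on $\CC$, and hence so are
$$
Z_{H,\ph}(s)=\prod_lZ_{H,l,\ph}(s+d_l(H))^{(-1)^l}\quad\text{and}\quad
Z_\ph(s)=\prod_HZ_{H,\ph}(s+\rho_H).
$$
The order of $Z_\ph$ at zero is
$$
n_0=\sum_qq(-1)^{q+1}\bigl(h_{0,q,\ph}-\dim\ph\ h^{(2)}_{0,q}\bigr),
$$
and the function $R_\ph(s)=Z_\ph(s)s^{-n_0}/c(X_\Ga,\ph)$ satisfies
$$
R_\ph(0)=\frac{T_\hol(X_\Ga,\ph)}{T^{(2)}_\hol(X_\Ga)^{\dim\ph}}.
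$$
\end{theorem}

\prf
The continuation is Theorem \ref{continuation}. Write
$Z_{H,l,\ph}(\rho_H+d_l+s)\sim a_{H,l}s^{n_{H,l}}$ as $s\to0$. Then
$Z_\ph(s)\sim as^n$, where $a=\prod a_{H,l}^{(-1)^l}$ and
$n=\sum(-1)^ln_{H,l}$. Since $\sqrt{\la+d_l^2}-d_l\sim\la/(2d_l)$, Proposition
\ref{detformula} gives $\cD_{\Lambda',\ph}(\la)\sim a\la^n/c(X_\Ga,\ph)$ as
$\la\downarrow0$. Compare this with Lemma \ref{limit}.
\eop

\noindent{\bf Remark.}
The exponents in $c(X_\Ga,\ph)$ are given by
$$
n_{H,l}=\dim\ker\Delta_{E,\ph}-\dim\ph\ \dim_\Ga\ker\Delta_E,
$$
where $E$ is any lift of $W_l^\kappa$ with $\kappa=d_l^2$. Indeed, the spectral
theorem gives $h_{E,\ph}(t)=\int e^{-tx}d\sigma(x)$ for a signed measure $\sigma$
of polynomial growth on a half line. By Proposition \ref{zetadet} and analytic
continuation,
$$
\Bigl(-\frac d{d\la}\Bigr)^p\log Z_{H,l,\ph}\Bigl(\rho_H+\sqrt{\la+d_l^2}\Bigr)
=-(p-1)!\int\frac{d\sigma(x)}{(x+\la)^p}
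$$
for $p>\dim X$ and $\operatorname{Im}\la>0$. Multiply by $\la^p$ and let $\la\to0$
along the imaginary axis. This gives $n_{H,l}=\sigma(\{0\})$.

One such $E$ has the character
$$
(-1)^l\sum_{\beta'}
\frac{\sum_{w\in\cW_K}\sgn(w)\,e^{w\rho_K}\det(1-\cdot\,|\,\fp_+/\fg_{w\beta'})}
{\sum_{w\in\cW_K}\sgn(w)\,e^{w\rho_K}},
$$
where $\beta'$ runs through the roots in $\cW_K\beta$ with
$\langle\rho_G,\beta'\rangle=d_l|\beta|$. On $B$ only the terms with
$w\beta'=\beta$ survive, and by the proof of Lemma \ref{level} they add up to
$\str W_l$. On the tori of the other Cartan subgroups every term vanishes. By
Lemma \ref{lift} this character is therefore that of a lift.

\end{document}
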